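\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RePart}{\mathrm{Re}\,}
\newcommand{\ImPart}{\mathrm{Im}\,}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\title{Cut loci of homogeneous spheres and projective spaces of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
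We consider the sphere $S^{4n+3}$, $n \geqslant 1$, with an arbitrary $\Sp(n+1)$-invariant Riemannian metric. Up to scale such a metric has three parameters, and the fibres of the quaternionic Hopf fibration need not have an axis of symmetry. We find the cut time of every geodesic and the cut locus. A geodesic stops minimizing when the first of three explicit increasing functions reaches $\pi$. For three distinct parameters the diameter is reduced to the maximum of a function of one variable. As a consequence we obtain the cut locus of every homogeneous metric on a sphere or a projective space of dimension at least four. The sub-Riemannian limits are also considered.
\end{abstract}

\section{\label{sec-intro}Introduction}

On a homogeneous Riemannian manifold it suffices to study geodesics issuing from one point $o$. Each of them minimizes length up to some moment, its cut time. The points reached at these moments form the cut locus of $o$. The cut time determines all shortest arcs, the distance function and the diameter.

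The main result of this paper is the cut time and the cut locus for all $\Sp(n+1)$-invariant metrics on $S^{4n+3}$, $n \geqslant 1$ (Theorems~\ref{th-cut-time} and~\ref{th-cut-locus}).

Homogeneous metrics on spheres and projective spaces were listed by W.~Ziller~\cite{ziller}, see also~\cite{blp}. Up to isometry and scale, those that are not symmetric are:
\begin{itemize}
\item the Berger metrics on $S^{2n+1}$ and the $\Spin(9)$-invariant metrics on $S^{15}$, obtained by rescaling the fibres of a Hopf fibration (one parameter);
\item the $\Sp(n+1)$-invariant metrics on $S^{4n+3}$ (three parameters $I_1 \geqslant I_2 \geqslant I_3$, the eigenvalues of the metric along the fibres);
\item the $\Sp(n+1)$-invariant metrics on $\C P^{2n+1}$ (one parameter);
\item the quotients of these spheres by $\pm 1$.
\end{itemize}

The cut loci of the Berger spheres were found by T.~Sakai~\cite{sakai} in dimension three and by C.~Rakotoniaina~\cite{rakotoniaina} in higher dimensions. A.~V.~Podobryaev and Yu.~L.~Sachkov treated the axisymmetric metrics on $\mathrm{SO}_3$, $\mathrm{SU}_2$ \cite{ps-so3} and on $\mathrm{PSL}_2(\R)$, $\mathrm{SL}_2(\R)$ \cite{ps-psl2}. A.~V.~Podobryaev computed the diameter of the three-dimensional Berger sphere~\cite{podobryaev-diam} and recently studied Berger lens spaces~\cite{podobryaev-lens}. The sub-Riemannian distance of the quaternionic Hopf fibration appears in the work of F.~Baudoin and J.~Wang~\cite{baudoin-wang}. In all these problems a geodesic is a product of one-parameter subgroups. This fails on $S^{4n+3}$ when the $I_j$ are distinct, because the geodesics then involve the motion of an asymmetric Euler top. The first Laplace eigenvalue is known for the whole of Ziller's list~\cite{blp}, but we know of no description of the cut locus of $S^{4n+3}$ with unequal $I_j$.

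Table~\ref{table-results} summarizes the situation. The case of equal $I_j$ and the case of $S^{15}$ reduce to the Berger spheres and are included for completeness. Dimension three, where the fibration has no base, is not considered here.

\begin{table}[h]
\caption{\label{table-results}Cut loci of homogeneous metrics that are not symmetric.}
\medskip
\centering
\begin{tabular}{|l|l|l|}
\hline
Space & Cut locus & Reference \\
\hline
$S^{2n+1}$ & a ball & \cite{sakai, rakotoniaina} \\
\hline
$S^{15}$; $S^{4n+3}$ with $I_1 = I_2 = I_3$ & a ball & reduces to the first row \\
\hline
$S^{4n+3}$ with $I_3 \geqslant 1$ & lies in the fibre through $o$ & Theorem~\ref{th-cut-locus} \\
\hline
$S^{4n+3}$ with $I_3 < 1$ & lies in that fibre and two equators & Theorem~\ref{th-cut-locus} \\
\hline
$\R P^{4n+3}$, $\C P^{2n+1}$ & one more Maxwell stratum & Theorem~\ref{th-projective} \\
\hline
\end{tabular}
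\end{table}

We follow the scheme of~\cite{ps-psl2}, which goes back to Yu.~L.~Sachkov:
\begin{enumerate}
\item parametrize the geodesics by means of two commuting flows;
\item find the symmetries of the exponential map;
\item find the first Maxwell time of these symmetries;
\item show that the exponential map is non-degenerate before that time;
\item apply Hadamard's global diffeomorphism theorem.
\end{enumerate}
The use of the midpoint of an arc as a coordinate is borrowed from Sachkov's work on problems integrable by elliptic functions, see the survey~\cite{sachkov-survey}. That the Euler top is integrable by such functions is classical. The main new step is the fourth, where we do not compute the Jacobian. A vector in the kernel would give a linear relation between the variations of three phases. The Cauchy--Schwarz inequality and an estimate for right spherical triangles show that all terms of this relation have the same sign.

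Sections~\ref{sec-geodesics}--\ref{sec-cut} carry out these five steps. Section~\ref{sec-diam} deals with the diameter, Section~\ref{sec-other} with the other spaces of Ziller's list, and Section~\ref{sec-sr} with the sub-Riemannian limits.

\section{\label{sec-geodesics}Parametrization of geodesics}

\subsection{Definitions and notation}

Let $n \geqslant 1$ and let $S$ be the unit sphere in $\HH \oplus \HH^n$. Its points are written as $z = (q, y)$, where $q = q_0 + q_1 e_1 + q_2 e_2 + q_3 e_3$ and $e_1, e_2, e_3$ are the imaginary units. Put $o = (1, 0)$. The group $\Sp(n+1)$ acts on the left. The Hopf fibres are the orbits of right multiplication by unit quaternions. The letters $(j, k, l)$ denote a cyclic permutation of $(1,2,3)$, and the indices $\alpha, \beta$ run from $0$ to $3$.

Consider the metric that equals the round one on the horizontal space, and for which the vectors $z e_j$ are orthogonal to that space and to each other and have squared lengths $I_1 \geqslant I_2 \geqslant I_3 > 0$. Every $\Sp(n+1)$-invariant metric has this form up to isometry and scale~\cite{ziller}. Put
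$$
a_j = \frac{1}{I_j} - 1, \qquad -1 < a_1 \leqslant a_2 \leqslant a_3, \qquad
\mathbf{a}(h) = \sum_j a_j h_j e_j \quad (h \in \ImPart \HH).
$$
We identify covectors with vectors by the round metric. A covector at $o$ is a pair $P = (h, v) \in \ImPart \HH \oplus \HH^n$. Put
$$
\omega = |P|, \qquad \sigma = |h|, \qquad E = \frac{1}{\sigma^2} \sum_j a_j h_j^2 \in [a_1, a_3] \quad (\sigma > 0).
$$
For $h \in \ImPart \HH$ let $Q_h(s)$ be the motion of the Euler top:
$$
Q_h' = Q_h \, \mathbf{a}(Q_h^{-1} h Q_h), \qquad Q_h(0) = 1.
$$
The momentum $Q_h^{-1} h Q_h$ satisfies Euler's equations, so $\sigma$ and $E$ are constant along it. Also $Q_{th}(s) = Q_h(ts)$.

\subsection{Equations of geodesics}

\begin{Theorem}\label{th-geodesics}
The geodesic with initial covector $P = (h,v)$ is $t \mapsto \Exp(tP)$, where
\begin{equation}\label{eq-exp}
\Exp(P) = \left( \cos\omega + \frac{\sin\omega}{\omega}\, h, \ \frac{\sin\omega}{\omega}\, v \right) Q_h(1).
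\end{equation}
Its arc $0 \leqslant t \leqslant 1$ has length $L = \sqrt{\omega^2 + E \sigma^2}$.
\end{Theorem}

\begin{proof}
At a point $z$ with covector $\pi_z$ the Hamiltonian equals $\frac12 |\pi_z|^2 + \frac12 \sum a_j h_j^2$, where $h_j = \langle \pi_z, z e_j \rangle$. The first term is invariant under right multiplications, so the two terms commute. The first one generates motion along great circles and preserves $h$. The second one generates $(z, \pi_z) \mapsto (z Q_h(t), \pi_z Q_h(t))$. Composing the two flows gives~(\ref{eq-exp}). The squared speed is twice the Hamiltonian.
\end{proof}

For $0 < \sigma \leqslant \omega \leqslant \pi$ define $\rho \in [0, \pi/2)$ and $\chi \in (0, \pi]$ by
\begin{equation}\label{eq-rho-chi}
\cos\omega + \ii \, \frac{\sigma \sin\omega}{\omega} = \cos\rho \, e^{\ii\chi}.
\end{equation}
Here $\ii$ is a complex unit unrelated to the quaternions. Then $|q| = \cos\rho$ and $|y| = \sin\rho$ at the point $\Exp(P)$. Formula~(\ref{eq-rho-chi}) is a diffeomorphism from the triangle $0 < \sigma < \omega < \pi$ onto the rectangle $0 < \rho < \pi/2$, $0 < \chi < \pi$. Along a geodesic
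\begin{equation}\label{eq-chi-dot}
\frac{d}{dt}\, \chi(tP) = \frac{\sigma}{\cos^2 \rho(tP)} \geqslant \sigma .
\end{equation}

\subsection{Midpoint coordinates}

For a unit vector $m \in \ImPart \HH$ put $h^{\pm} = Q_m(\pm\sigma/2)^{-1} \, m \, Q_m(\pm\sigma/2)$. For fixed $\sigma$ the map $m \mapsto h^-$ is a diffeomorphism of the unit sphere. So we may write $h = \sigma h^-$ and use $(m, \sigma)$ as coordinates for $h \neq 0$. Then $E = \sum a_j m_j^2$, and~(\ref{eq-exp}) becomes
$$
q = \cos\rho \cdot g, \qquad g = Q_m(-\sigma/2)^{-1} \exp(\chi m) \, Q_m(\sigma/2).
$$
Regard $g$ as a function of independent variables $m, \sigma, \chi$, and let a prime denote $\partial/\partial\sigma$. Put
$$
p = \frac{\partial g}{\partial \chi}, \qquad Z_\alpha = p_\alpha + \ii g_\alpha, \qquad
M_{\alpha\beta} = g_\alpha p_\beta - g_\beta p_\alpha = \ImPart (Z_\alpha \bar Z_\beta).
$$
Define symmetric coefficients $c_{\alpha\beta}$, $\alpha \ne \beta$, by $c_{0j} = c_{kl} = a_j$.

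\begin{Lemma}\label{lem-system}
The vector $Z \in \C^4$ solves the problem
\begin{equation}\label{eq-Z}
Z_\beta' = \sum_{\alpha \neq \beta} c_{\alpha\beta} M_{\alpha\beta} Z_\alpha, \qquad
Z|_{\sigma = 0} = e^{\ii\chi} (\ii, m_1, m_2, m_3).
\end{equation}
In the variables $(g,p)$ this system is Hamiltonian, with Hamiltonian $\frac12 \sum_{\alpha<\beta} c_{\alpha\beta} M_{\alpha\beta}^2$. Moreover,
\begin{equation}\label{eq-integrals}
\sum Z_\alpha^2 = 0, \qquad \sum |Z_\alpha|^2 = 2, \qquad
\sum_{\alpha<\beta} c_{\alpha\beta} M_{\alpha\beta}^2 = E, \qquad \sum_j a_j M_{0j} M_{kl} = 0.
\end{equation}
\end{Lemma}

\begin{proof}
We have $p = h^- g = g h^+$. So $g$ and $p$ are orthonormal, which gives the first two equalities in~(\ref{eq-integrals}). Also $h_j^{\pm} = M_{0j} \mp M_{kl}$, and $\sum a_j (h_j^{\pm})^2 = E$ gives the other two. Both $g$ and $p$ satisfy $x' = \frac12 \bigl( \mathbf{a}(h^-) x + x \, \mathbf{a}(h^+) \bigr)$. In components this is~(\ref{eq-Z}). The Hamiltonian form follows by differentiating $M_{\alpha\beta}$ in $g$ and $p$.
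\end{proof}

\subsection{Phases}

Put
$$
\Pi(x) = (x - a_1)(x - a_2)(x - a_3), \qquad R(x) = \Pi(x)(E - x), \qquad a_0 = E.
$$

\begin{Def}
Let $\zeta_\alpha(s)$ be the solution of $\zeta'' = 2R'(\zeta)$ with $\zeta(0) = a_\alpha$, $\zeta'(0) = 0$. The \emph{phases} are
\begin{equation}\label{eq-phases}
\theta_j = \chi + \int_0^\sigma \zeta_j \, ds, \qquad
\theta_0 = \chi + \frac{\pi}{2} + \int_0^\sigma \zeta_0 \, ds.
\end{equation}
We also put $\kappa_j = E - \zeta_j$ and $\psi_j = \theta_j - \theta_0 + \pi/2$.
\end{Def}

Thus $\zeta_\alpha'^2 = 4R(\zeta_\alpha)$, and the phases are elliptic integrals. They are analytic in $(E, \sigma, \chi)$ and in the $a_j$. If the four roots of $R$ are distinct, then $\zeta_\alpha$ oscillates over the component of $\{R \geqslant 0\}$ containing $a_\alpha$. By continuity, in all cases
\begin{equation}\label{eq-ranges}
\begin{gathered}
a_1 \leqslant \zeta_1 \leqslant \min(E, a_2), \qquad \max(E, a_2) \leqslant \zeta_3 \leqslant a_3, \\
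\zeta_2 \in [a_2, a_3] \ \text{ if } E \leqslant a_2, \qquad \zeta_2 \in [a_1, a_2] \ \text{ if } E \geqslant a_2 .
\end{gathered}
\end{equation}

\begin{Proposition}\label{prop-phases}
If $m_1 m_2 m_3 \neq 0$, then
$$
Z_0 = A_0 e^{\ii\theta_0}, \qquad Z_j = \sgn(m_j) A_j e^{\ii\theta_j}, \qquad A_\alpha > 0.
$$
In particular, $q_j = \sgn(m_j) A_j \cos\rho \, \sin\theta_j$. If $m_j = 0$, then $q_j = 0$.
\end{Proposition}

\begin{proof}
By~(\ref{eq-Z}), $|Z_\beta'| \leqslant \mathrm{const} \cdot |Z_\beta|$. So $Z_\beta$ vanishes either identically or nowhere. Let $m_1 m_2 m_3 \neq 0$. By continuity we may assume that the $a_j$ are distinct. Let $\xi_\beta$ be the derivative of $\arg Z_\beta$. Then
\begin{equation}\label{eq-xi}
|Z_\beta|^2 \xi_\beta = \sum_{\alpha \neq \beta} c_{\alpha\beta} M_{\alpha\beta}^2, \qquad
|Z_\beta|^2 = \sum_{\alpha \neq \beta} M_{\alpha\beta}^2, \qquad \xi_\beta(0) = a_\beta .
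\end{equation}
We must prove that $\xi_\beta = \zeta_\beta$. By analyticity it suffices to consider small $\sigma > 0$. For such $\sigma$ all six $M_{\alpha\beta}$ are nonzero, since $M_{0j}(0) = m_j$ and $\xi_k(0) \neq \xi_l(0)$.

Write $Z_0 = \ii A e^{\ii\vartheta}$ and $Z_j = N_j (1 + \ii\tau_j) e^{\ii\vartheta}$ with real $A, N_j, \tau_j, \vartheta$. Then
$$
M_{0j} = A N_j, \qquad M_{kl} = N_k N_l (\tau_k - \tau_l).
$$
The last equality in~(\ref{eq-integrals}) reads $\sum a_j (\tau_k - \tau_l) = 0$. So $\tau_j$ is an affine function of $a_j$:
$$
\tau_j = d_j u, \qquad d_j = a_j - \xi, \qquad u \neq 0,
$$
for some functions $\xi, u$. Put $w_j = N_j^2$ and $V = \sum w_j d_j^2$. The first two equalities in~(\ref{eq-integrals}) give
$$
\sum w_j = 1, \qquad \sum w_j d_j = 0, \qquad A^2 = 1 - u^2 V.
$$
By~(\ref{eq-xi}), $\xi_0 = \sum w_j a_j = \xi$. Let $D = d_1 + d_2 + d_3$. Note that $\Pi(\xi) = -d_1 d_2 d_3$ and $\Pi'(\xi) = \sum d_k d_l$. The cubic equation satisfied by the $d_j$ gives $\sum w_j d_j^3 = DV - \Pi(\xi)$. Since $\sum_{\alpha<\beta} M_{\alpha\beta}^2 = 1$, we obtain
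$$
E - \xi = \frac{u^2}{2} \sum_{r, r' = 1}^3 w_r w_{r'} (d_r - d_{r'})^2 (D - d_r - d_{r'}) = \Pi(\xi) u^2 .
$$
In the same way~(\ref{eq-xi}) gives
\begin{align*}
\tau_j' = (1 + \tau_j^2)(\xi_j - \xi)
&= d_j A^2 + u^2 \sum_{r=1}^3 w_r (d_j - d_r)^2 (D - d_j - d_r) \\
&= d_j \bigl(1 + \Pi'(\xi) u^2\bigr) + 2 \Pi(\xi) u^2 .
\end{align*}
Comparing this with $\tau_j' = d_j u' - \xi' u$, we get
\begin{equation}\label{eq-reduced}
\xi' = -2 \Pi(\xi) u, \qquad u' = 1 + \Pi'(\xi) u^2, \qquad E = \xi + \Pi(\xi) u^2 .
\end{equation}
Hence $\xi'^2 = 4R(\xi)$ and $\xi'' = 2R'(\xi)$. As $\xi_0(0)$ is a root of $R$, we conclude that $\xi_0 = \zeta_0$.

The permutation $(0\,j)(k\,l)$ of the indices preserves the differential equations~(\ref{eq-Z}) and the equalities~(\ref{eq-integrals}). So $\xi_j$ satisfies the same two equations as $\xi_0$. Since $\xi_j(0) = a_j$, we get $\xi_j = \zeta_j$.
\end{proof}

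Let $a_1 < a_2 < a_3$ and $a_1 < E < a_3$. For $E \neq a_2$ put
$$
b = \begin{cases} 1, & E < a_2, \\ 3, & E > a_2, \end{cases} \qquad
K = \left| \int_E^{a_b} \frac{dx}{2\sqrt{R(x)}} \right|, \qquad \gamma = \theta_2 - \theta_b .
$$
The functions $\psi_j$ and $\gamma$ depend only on $E$ and $\sigma$.

\begin{Lemma}\label{lem-angles}
If $E = a_2$, then $|\psi_j| < \pi/2$ for all $j$ and $\sigma$. If $E \neq a_2$, then: \\
$(1)$ $|\psi_b| < \pi/2$ for all $\sigma$, and $\psi_b(K) = 0$; \\
$(2)$ the functions $\gamma$ and $\psi_j$, $j \neq b$, increase in $\sigma$ if $b = 1$ and decrease if $b = 3$; their absolute values at $0, K, 2K$ are $0, \pi/2, \pi$; \\
$(3)$ $\kappa_j$ has no zeros for $j \neq b$, and $\kappa_b \kappa_2 = (E - a_b)(E - a_2) \cos^2\gamma \leqslant 0$.
\end{Lemma}

\begin{proof}
Choose $m$ with the given $E$ and $m_1 m_2 m_3 \neq 0$, and keep the notation of the previous proof. Then $\xi = \zeta_0$ and $\tan\psi_j = \tau_j = (a_j - \xi)u$. By analyticity these formulas and~(\ref{eq-reduced}) hold for all $\sigma$, with $u$ meromorphic. If $E = a_2$, then $\xi \equiv a_2$ and $\Pi'(a_2) < 0$. So $u$ is bounded, and the first statement follows.

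Let $E \neq a_2$. The function $\xi$ goes from $E$ to $a_b$ in time $K$ and returns at time $2K$. Hence $u = -\xi'/(2\Pi(\xi))$ vanishes at $0$ and $2K$, and its only pole between them is at $K$. The function $\tau_b = \xi' / \bigl(2 \prod_{j \neq b} (\xi - a_j)\bigr)$ has no poles and vanishes at $0, K, 2K$. This proves~(1). The monotonicity in~(2) follows from~(\ref{eq-ranges}). The values follow from the behaviour of $u$, since $a_j - \xi \neq 0$ for $j \neq b$.

The first part of~(3) follows from~(\ref{eq-ranges}). The formulas for $E - \xi$ and $\tau_j'$ give
$$
E - a_j = -d_j (1 + \tau_k \tau_l), \qquad
\kappa_j = E - \xi - \frac{\tau_j'}{1 + \tau_j^2} = - \frac{d_j (1 + \tau_j \tau_k)(1 + \tau_j \tau_l)}{1 + \tau_j^2}.
$$
Therefore $\kappa_j \kappa_k = (E - a_j)(E - a_k) \cos^2(\psi_j - \psi_k)$, which gives the second part.
\end{proof}

\section{\label{sec-sym}Symmetries of exponential map}

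\begin{Proposition}\label{prop-sym}
$(1)$ Replacing $v$ by a vector of the same norm preserves $L$ and $q$. Every $y$ of the same norm is obtained in this way. \\
$(2)$ Replacing $m_j$ by $-m_j$, with $\sigma$ and $v$ fixed, changes the sign of $q_j$. It preserves $L$, $|y|$ and the other components of $q$.
\end{Proposition}

\begin{proof}
The first statement is clear from~(\ref{eq-exp}). The differential equations~(\ref{eq-Z}) are invariant under the substitution $Z_j \mapsto -Z_j$. The change of sign of $m_j$ preserves $E$, $\rho$ and $\chi$. This gives the second statement.
\end{proof}

\section{\label{sec-maxwell}Maxwell strata}

A point reached by two different geodesic arcs of equal length is called a Maxwell point. Neither geodesic minimizes beyond it. We shall also use the continuity of the cut time $t_{cut}(P)$ in $P \neq 0$ on a compact Riemannian manifold \cite[Chapter~13]{docarmo}.

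To include the covectors with $h = 0$, put $\Theta_j = \int_0^\sigma \zeta_j \, ds$ and
$$
f_j(P) = \frac{\sin\omega}{\omega} \cos\Theta_j + \cos\omega \, \frac{\sin\Theta_j}{\sigma} \quad (h \neq 0), \qquad
f_j(0, v) = \frac{\sin\omega}{\omega} + a_j \cos\omega .
$$
This function is continuous in $P$ and in $a_1, a_2, a_3$. For $h \neq 0$ and $\omega \leqslant \pi$ it equals $\cos\rho \, \sin\theta_j / \sigma$.

\begin{Def}
The \emph{first Maxwell time} $t_{max}(P)$ of a covector $P \neq 0$ is the least $t > 0$ such that
$$
t\omega = \pi, \qquad \text{or} \qquad f_2(tP) = 0, \qquad \text{or} \qquad f_3(tP) = 0 .
$$
\end{Def}

\begin{Lemma}\label{lem-tmax}
For $h \neq 0$ the phases $\theta_j(tP)$ increase strictly from $0$ on the interval $0 \leqslant t \leqslant \pi/\omega$, and $\theta_1 \leqslant \theta_3$. So $t_{max}$ is the first moment at which one of $\omega, \theta_1, \theta_2, \theta_3$ equals $\pi$. The function $t_{max}$ is continuous in $P$ and in $a_1, a_2, a_3$.
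\end{Lemma}

\begin{proof}
By~(\ref{eq-chi-dot}) and~(\ref{eq-ranges}), the derivative of $\theta_j(tP)$ is at least $(1 + a_1)\sigma > 0$, and $\zeta_1 \leqslant \zeta_3$. Consequently $f_j(tP)$ changes sign at its first zero in $(0, \pi/\omega)$, if there is one. The same holds for $h = 0$. In that case a zero in this interval exists only for $a_j > 0$, and it is the simple root of $\tan(t\omega) = -a_j t\omega$. These sign changes and the continuity of $f_j$ give the continuity of $t_{max}$.
\end{proof}

\begin{Proposition}\label{prop-upper}
For all $P \neq 0$ we have $t_{cut}(P) \leqslant t_{max}(P)$.
\end{Proposition}

\begin{proof}
By homogeneity we may assume $t_{max}(P) = 1$. First let $0 < \sigma < \omega$ and $m_1 m_2 m_3 \neq 0$. If $\omega = \pi$, then $(h,v)$ and $(h,-v)$ have the same endpoint. Otherwise $\theta_j = \pi$ for some $j$, and so $q_j = 0$. By Proposition~\ref{prop-sym}, changing the sign of $m_j$ and adjusting $v$ gives another arc with the same length and endpoint. In both cases $\Exp(P)$ is a Maxwell point.

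The covectors just considered are dense in the set $\{t_{max} = 1\}$. Indeed, $t_{max}$ depends only on $(E, \sigma, \omega)$. So one can perturb $(m, \sigma, \omega)$ and then restore the equality $t_{max} = 1$ by rescaling $(\sigma, \omega)$. The general case follows from the continuity of $t_{cut}$.
\end{proof}

\section{\label{sec-conj}Conjugate time}

In this section $a_1 < a_2 < a_3$. We show that the exponential map is non-degenerate before the first Maxwell time, as long as $m_1 m_2 m_3 \neq 0$ and $v \neq 0$.

\subsection{Variations with fixed $\rho$}

\begin{Lemma}\label{lem-radial}
Let $0 < \sigma < \omega < \pi$. A variation with $\delta\rho = 0$ and $\delta\chi = 1$ satisfies
\begin{equation}\label{eq-cone}
(\delta\sigma, \delta\chi) = \lambda \, (\sigma, \chi) + \mu \, (-\sigma, \pi - \chi)
\end{equation}
with $\lambda > 0$ and $\mu > 0$.
\end{Lemma}

\begin{proof}
The statement means that $-1/(\pi - \chi) < \delta\sigma/\sigma < 1/\chi$. By~(\ref{eq-rho-chi}),
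$$
\cos\omega = \cos\rho \cos\chi, \qquad \sigma = \frac{\omega \cos\rho \sin\chi}{\sin\omega}.
$$
Hence
$$
\frac{\delta\sigma}{\sigma} = \cot\chi + F(\omega) \cos\rho \sin\chi, \qquad
\text{where} \quad F(x) = \frac{1/x - \cot x}{\sin x} > 0 .
$$
The lower bound follows from $\cot\chi > -1/(\pi - \chi)$. The upper bound is equivalent to $F(\omega)\cos\rho < F(\chi)$.

For $0 < t < 1$ the function $\sin tx / \sin x$ increases on $(0, \pi)$. We have
$$
F(x) = \frac{x}{\sin x} \int_0^1 \frac{t \sin tx}{\sin x} \, dt, \qquad
F(x) \cos x = 1 - 2 \int_0^1 \frac{\sin^2 tx}{\sin^2 x} \, dt .
$$
So $F(x)$ increases and $F(x)\cos x$ decreases. If $\chi \geqslant \pi/2$, then $\omega \leqslant \chi$, and $F(\omega)\cos\rho < F(\chi)$. If $\chi < \pi/2$, then $\omega > \chi$, and $F(\omega)\cos\omega < F(\chi)\cos\chi$. Dividing by $\cos\chi$ gives the same inequality.
\end{proof}

\subsection{Variations of the phases}

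Put $B_j = \sigma - 2 \, \partial\Theta_j / \partial E$. This is an analytic function of $E$ and $\sigma$.

\begin{Lemma}\label{lem-B}
$(1)$ If $\kappa_j$ has no zeros on $[0, \sigma]$, then $B_j = \kappa_j(\sigma) \int_0^\sigma ds/\kappa_j$. \\
$(2)$ If $E = a_j$, then $B_j = \int_0^\sigma \cos\bigl(2 s \sqrt{\Pi'(a_j)}\bigr) ds$. \\
$(3)$ If $a_1 < E < a_3$ and $E \neq a_2$, then $\kappa_b B_2 - \kappa_2 B_b = \sin\gamma \cos\gamma$.
\end{Lemma}

\begin{proof}
Let $x = \partial\zeta_j/\partial E$, so that $x = O(s^2)$.

(1) Differentiating $\zeta_j'^2 = 4R(\zeta_j)$ in $E$, we get
$$
\zeta_j' x' - \zeta_j'' x = 2\Pi(\zeta_j) = \frac{\zeta_j'^2}{2\kappa_j}.
$$
Since $a_j$ is a simple root of $R$, we have $\zeta_j''(0) \neq 0$. Thus $x = \frac12 \zeta_j' \int_0^s \kappa_j^{-1}$ for small $s$, and by analyticity on $[0,\sigma]$. It remains to integrate by parts, using $\zeta_j' = -\kappa_j'$.

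(2) Here $\zeta_j \equiv a_j$ and $x'' = -4\Pi'(a_j) x + 2\Pi'(a_j)$. So $2x = 1 - \cos\bigl(2s\sqrt{\Pi'(a_j)}\bigr)$.

(3) Let $\sigma < K$ and $C = (E - a_b)(E - a_2)$. We have $\gamma' = \kappa_b - \kappa_2$. By~(1) and Lemma~\ref{lem-angles},
$$
\frac{B_2}{\kappa_2} - \frac{B_b}{\kappa_b} = \int_0^\sigma \frac{\gamma' \, ds}{C \cos^2\gamma} = \frac{\tan\gamma}{C}.
$$
Multiply by $\kappa_b \kappa_2 = C\cos^2\gamma$ and continue analytically in $\sigma$.
\end{proof}

Consider the variations of $(E, \sigma, \chi)$ that satisfy
\begin{equation}\label{eq-contact}
\delta\chi + E \, \delta\sigma + \tfrac12 \sigma \, \delta E = 0 .
\end{equation}
For them~(\ref{eq-phases}) gives
\begin{equation}\label{eq-dtheta}
\delta\theta_j = \delta\chi + \zeta_j \, \delta\sigma + \tfrac12 (\sigma - B_j) \, \delta E = -\kappa_j \, \delta\sigma - \tfrac12 B_j \, \delta E .
\end{equation}

\begin{Lemma}\label{lem-signs}
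Let $a_1 \leqslant E < a_3$, $\sigma > 0$ and $0 < \theta_j \leqslant \pi$ for $j = 1, 2, 3$. Let a variation satisfy~$(\ref{eq-contact})$ and~$(\ref{eq-cone})$ with $\lambda, \mu \geqslant 0$, $\lambda + \mu > 0$. Then: \\
$(1)$ $\delta E < 0$; \\
$(2)$ $\delta\theta_j > 0$ if $\kappa_j$ has no zeros on $[0, \sigma]$; \\
$(3)$ if $E \neq a_1, a_2$, then $\sigma < 2K$, and $\delta\theta_b < 0$ for $\sigma > K$.
\end{Lemma}

\begin{proof}
Put $W = \chi + E\sigma$. For every $j$,
$$
W = \theta_j + \int_0^\sigma \kappa_j \, ds .
$$
By~(\ref{eq-ranges}), $\kappa_1 \geqslant 0 \geqslant \kappa_3$. Also $\kappa_3(0) < 0$. Hence $0 < W < \pi$. From~(\ref{eq-cone}) and~(\ref{eq-contact}) we get
$$
-\tfrac12 \sigma \, \delta E = \lambda W + \mu (\pi - W) > 0,
$$
which proves~(1). Now~(\ref{eq-dtheta}) reads
$$
\sigma \, \delta\theta_j = \lambda \bigl[ W B_j - \sigma^2 \kappa_j \bigr] + \mu \bigl[ (\pi - W) B_j + \sigma^2 \kappa_j \bigr].
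$$

Suppose that $\kappa_j$ has no zeros on $[0,\sigma]$. Then it is not constant, and $B_j > 0$ by Lemma~\ref{lem-B}(1). The Cauchy--Schwarz inequality gives
$$
B_j \int_0^\sigma |\kappa_j| \, ds = |\kappa_j(\sigma)| \int_0^\sigma \frac{ds}{|\kappa_j|} \int_0^\sigma |\kappa_j| \, ds > \sigma^2 |\kappa_j(\sigma)| .
$$
If $\kappa_j > 0$, then $W \geqslant \int_0^\sigma |\kappa_j|$. If $\kappa_j < 0$, then $\pi - W \geqslant \int_0^\sigma |\kappa_j|$. In either case both square brackets are positive, which proves~(2).

Since $|\gamma| < \pi$, Lemma~\ref{lem-angles} gives $\sigma < 2K$. Let $K < \sigma < 2K$. By~(\ref{eq-dtheta}) and Lemma~\ref{lem-B}(3),
$$
\kappa_2 \, \delta\theta_b = \kappa_b \, \delta\theta_2 + \tfrac12 \, \delta E \sin\gamma \cos\gamma ,
$$
and $\delta\theta_2 > 0$ by~(2). If $b = 1$, then $\kappa_2 < 0 \leqslant \kappa_1$ and $\pi/2 < \gamma < \pi$, so the right-hand side is positive. If $b = 3$, then $\kappa_3 \leqslant 0 < \kappa_2$ and $-\pi < \gamma < -\pi/2$, so it is negative. In both cases $\delta\theta_b < 0$.
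\end{proof}

\subsection{Non-degeneracy}

The pair $(q, |y|) \in S^4$ depends only on $(m, \sigma, \omega)$. Denote this \emph{reduced exponential map} by $\mathcal{E}$, and put
$$
U = \{ (m, \sigma, \omega) \ | \ m_j > 0, \ \theta_j < \pi \ (j = 1,2,3), \ 0 < \sigma < \omega < \pi \}.
$$

\begin{Proposition}\label{prop-nondeg}
The map $\mathcal{E}$ has no critical points in $U$.
\end{Proposition}

\begin{proof}
Take a vector in the kernel of $d\mathcal{E}$, so that $\delta\rho = 0$ and $\delta g = 0$.

The Hamiltonian of~(\ref{eq-Z}) is quadratic in $p$ and has the value $E/2$. So $\langle p, g' \rangle = E$, and for a variation with $\delta\sigma = 0$ we have $\langle p, \delta g \rangle' = \delta E/2$. At $\sigma = 0$ we have $\langle p, \delta g \rangle = \delta\chi$. Thus for any variation $\langle p, \delta g \rangle$ equals the left-hand side of~(\ref{eq-contact}). Hence our vector satisfies~(\ref{eq-contact}). Also, since $g_\alpha = A_\alpha \sin\theta_\alpha$ and $p_\alpha = A_\alpha \cos\theta_\alpha$,
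\begin{equation}\label{eq-dA}
\delta A_\alpha = -A_\alpha \cot\theta_\alpha \, \delta\theta_\alpha, \qquad
\delta p_\alpha = -\frac{A_\alpha \, \delta\theta_\alpha}{\sin\theta_\alpha}
\qquad \text{whenever } \sin\theta_\alpha \neq 0 .
\end{equation}

Suppose that $\delta\chi = 0$. Then $\delta\sigma = 0$, $\delta E = 0$, and all $\delta\theta_\alpha = 0$. By~(\ref{eq-dA}), $\delta A_j = 0$. Since $\sum A_\alpha^2 = 2$, also $\delta A_0 = 0$. So $\delta Z = 0$. The flow of~(\ref{eq-Z}) is invertible, hence $\delta m = 0$ and the vector is zero.

Otherwise we may assume $\delta\chi = 1$. Then Lemmas~\ref{lem-radial} and~\ref{lem-signs} apply. Since $g$ and $p$ are orthonormal and $\delta g = 0$,
$$
\sum_j M_{0j} \, \delta p_j = g_0 \langle p, \delta p \rangle - p_0 \langle g, \delta p \rangle = 0 .
$$
As $M_{0j} = A_0 A_j \cos\psi_j$, this and~(\ref{eq-dA}) give
\begin{equation}\label{eq-main}
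\sum_{j=1}^3 \frac{A_j^2}{\sin\theta_j} \, \cos\psi_j \; \delta\theta_j = 0 .
\end{equation}
Here $\sin\theta_j > 0$ for all $j$. We obtain a contradiction in each of four cases.

1. Let $E = a_2$. All $\cos\psi_j$ are positive by Lemma~\ref{lem-angles}. The functions $\kappa_1$ and $\kappa_3$ have no zeros, because $a_2$ is a double root of $R$ and cannot be reached in finite time. So $\delta\theta_1, \delta\theta_3 > 0$. Since $\Pi'(a_2) < 0$, Lemma~\ref{lem-B}(2) gives $B_2 > 0$, and $\delta\theta_2 = -\frac12 B_2 \, \delta E > 0$. All terms of~(\ref{eq-main}) are positive.

2. Let $E \neq a_2$ and $\sigma < K$. By Lemma~\ref{lem-angles}, all $\cos\psi_j$ are positive and no $\kappa_j$ vanishes on $[0,\sigma]$. Again all terms of~(\ref{eq-main}) are positive.

3. Let $E \neq a_2$ and $K < \sigma < 2K$. Then $\cos\psi_b > 0 > \delta\theta_b$, and $\cos\psi_j < 0 < \delta\theta_j$ for $j \neq b$. All terms of~(\ref{eq-main}) are negative.

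4. Let $E \neq a_2$ and $\sigma = K$. Then~(\ref{eq-main}) gives $\delta\theta_b = 0$, so $\delta A_b = 0$. Consider the expression
$$
E = \sum_{\alpha<\beta} c_{\alpha\beta} A_\alpha^2 A_\beta^2 \sin^2(\theta_\alpha - \theta_\beta).
$$
Each squared sine equals $1$ if one of its indices is $b$, and equals $0$ otherwise. So the squared sines have zero variation. Using $\sum \delta(A_\alpha^2) = 0$ and~(\ref{eq-dA}), we get
$$
\delta E = A_b^2 \sum_{j \neq b} (c_{bj} - a_b) \, \delta(A_j^2)
= -2 A_b^2 \sum_{j \neq b} (c_{bj} - a_b) \cot\theta_j \, A_j^2 \, \delta\theta_j .
$$
If $b = 1$, then $c_{bj} > a_b$ and $\theta_j = \theta_1 + \pi/2 \in (\pi/2, \pi)$. If $b = 3$, then $c_{bj} < a_b$ and $\theta_j = \theta_3 - \pi/2 \in (0, \pi/2)$. Since $\delta\theta_j > 0$ for $j \neq b$, in both cases $\delta E > 0$. This contradicts Lemma~\ref{lem-signs}(1).
\end{proof}

\section{\label{sec-cut}Cut locus}

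Put $O = \{ (q, r) \in S^4 \ | \ q_1, q_2, q_3, r > 0 \}$.

\begin{Proposition}\label{prop-diffeo}
If $a_1 < a_2 < a_3$, then $\mathcal{E} : U \to O$ is a diffeomorphism.
\end{Proposition}

\begin{proof}
By Hadamard's theorem~\cite{krantz-parks}, a proper local diffeomorphism from a connected manifold to a simply connected manifold is a diffeomorphism.

By Proposition~\ref{prop-phases} and Lemma~\ref{lem-tmax}, $\mathcal{E}(U) \subset O$. By Proposition~\ref{prop-nondeg}, $\mathcal{E}$ is a local diffeomorphism. The set $O$ is the radial projection of a convex set, so it is simply connected. By Lemma~\ref{lem-tmax}, $U$ is invariant under $(m, \sigma, \omega) \mapsto (m, t\sigma, t\omega)$ for $0 < t \leqslant 1$. For small $\omega$ the conditions $\theta_j < \pi$ hold automatically. So $U$ is connected.

Take a sequence leaving every compact subset of $U$. After passing to a subsequence, one of the following holds:
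$$
m_j \to 0, \qquad \theta_j \to \pi, \qquad \sigma \to 0, \qquad \omega - \sigma \to 0, \qquad \omega \to \pi .
$$
In the first two cases $q_j \to 0$. In the third case $\ImPart q \to 0$. In the last two cases $|y| \to 0$. So the images leave every compact subset of $O$, and the map is proper.
\end{proof}

\begin{Theorem}\label{th-cut-time}
For every $n \geqslant 1$, all $I_1 \geqslant I_2 \geqslant I_3 > 0$ and every covector $P \neq 0$,
$$
t_{cut}(P) = t_{max}(P).
$$
In other words, for $h \neq 0$ the arc from $o$ to $\Exp(P)$ is a shortest arc if and only if
$$
\omega \leqslant \pi, \qquad \chi + \int_0^\sigma \zeta_2 \, ds \leqslant \pi, \qquad \chi + \int_0^\sigma \zeta_3 \, ds \leqslant \pi .
$$
For $h = 0$ it is a shortest arc if and only if $\omega \leqslant \omega_*$. Here $\omega_* = \pi$ if $a_3 \leqslant 0$, and $\omega_*$ is the root of $\tan\omega = -a_3\omega$ in $(\pi/2, \pi)$ if $a_3 > 0$.
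\end{Theorem}

\begin{proof}
In view of Proposition~\ref{prop-upper}, we must show that the arc is shortest when $t_{max}(P) > 1$. This condition is open in $(P, a_1, a_2, a_3)$, and a limit of shortest arcs is a shortest arc. So we may assume that the $a_j$ are distinct, $0 < \sigma < \omega$ and $m_1 m_2 m_3 \neq 0$. By Proposition~\ref{prop-sym} we may also assume $(m, \sigma, \omega) \in U$.

Let $\tilde P$ define a shortest arc from $o$ to $(q,y) = \Exp(P)$. By Proposition~\ref{prop-upper}, $t_{max}(\tilde P) \geqslant 1$. We have $q_1, q_2, q_3 > 0$ and $y \neq 0$. By~(\ref{eq-exp}) and Proposition~\ref{prop-phases}, this forces $(\tilde m, \tilde\sigma, \tilde\omega) \in U$. By Proposition~\ref{prop-diffeo}, $(\tilde m, \tilde\sigma, \tilde\omega) = (m, \sigma, \omega)$. Hence the two arcs have the same length.
\end{proof}

\begin{Theorem}\label{th-cut-locus}
The cut locus of $o$ is $C_0 \cup C_2 \cup C_3$, where
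\begin{align*}
C_0 &= \Exp \{ P \ | \ t_{max}(P) = 1, \ \omega = \pi \} \subset \{ y = 0 \}, \\
C_j &= \Exp \{ P \ | \ t_{max}(P) = 1, \ f_j(P) = 0 \} \subset \{ q_j = 0 \}, \qquad j = 2, 3.
\end{align*}
Moreover: \\
$(1)$ If $I_3 \geqslant 1$, then $t_{cut}(P) = \pi/|P|$ and the cut locus is $\{ (-Q_h(1), 0) \ | \ |h| \leqslant \pi \}$. \\
$(2)$ If $I_3 < 1$ and the $I_j$ are distinct, then $C_3$ contains a hypersurface, so the cut locus has dimension $4n+2$.
\end{Theorem}

\begin{proof}
The first statement follows from Theorem~\ref{th-cut-time} and Proposition~\ref{prop-phases}. If $a_3 \leqslant 0$, then $\theta_j \leqslant \chi < \pi$ for $\omega < \pi$. This gives~(1).

To prove~(2), take $m$ with positive components and $E > a_2$, and take a small $\sigma > 0$. Put $\chi = \pi - \Theta_3$. As $a_3 > 0$, we have $\sigma < \chi < \pi$, so $\sigma < \omega < \pi$. Also $\theta_1, \theta_2 < \theta_3 = \pi$, and $\theta_0$ is close to $3\pi/2$.

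A vector in the kernel of $d\mathcal{E}$ satisfies~(\ref{eq-contact}). It also satisfies $\delta\theta_3 = 0$, because $\delta g_3 = 0$. By Lemmas~\ref{lem-radial} and~\ref{lem-signs}(2), it has $\delta\chi = 0$. As in Proposition~\ref{prop-nondeg}, with the roles of $A_0$ and $A_3$ exchanged, the vector is zero. So $\mathcal{E}$ is a local diffeomorphism here. It maps the hypersurface $\theta_3 = \pi$ onto an open piece of $\{q_3 = 0\}$, and Proposition~\ref{prop-sym}(1) completes the proof.
\end{proof}

\section{\label{sec-diam}Diameter}

The diameter is the maximum of $L$ on the set $\{t_{max} = 1\}$. For $0 < \sigma \leqslant \chi \leqslant \pi$ let $\omega(\sigma, \chi) \in [\sigma, \pi]$ be defined by~(\ref{eq-rho-chi}). That is, $\omega\cot\omega = \sigma\cot\chi$ for $\chi < \pi$, and $\omega = \pi$ for $\chi = \pi$. Differentiating $\cos\omega = \cos\rho\cos\chi$, we get for $\omega < \pi$
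\begin{equation}\label{eq-domega}
\omega \, \delta\omega = \sigma \, \delta\chi + \frac{\omega \sin\rho \cos\chi}{\sin\omega} \, \delta\rho .
\end{equation}

For distinct $a_j$ let $\Gamma$ be the curve in the $(E, \sigma)$-plane made of two pieces:
$$
E = a_3, \quad 0 < \sigma \leqslant K_0 = \frac{\pi}{2\sqrt{\Pi'(a_3)}};
\qquad \text{and} \qquad a_2 < E < a_3, \quad \sigma = K(E).
$$
The pieces meet, since $K(E) \to K_0$ as $E \to a_3$.

\begin{Theorem}\label{th-diam}
$(1)$ If $I_3 \geqslant 1$, then $\diam\, S = \pi$. \\
$(2)$ If $I_1 = I_2 = I_3 = I < 1$, then $\diam\, S = \pi\sqrt{I}$ for $I \geqslant \frac12$, and $\diam\, S = \frac{\pi}{2\sqrt{1 - I}}$ for $I \leqslant \frac12$. \\
$(3)$ If $I_3 < 1$ and the $I_j$ are distinct, then
$$
(\diam\, S)^2 = \sup \bigl\{ \omega(\sigma, \pi - \Theta_3)^2 + E\sigma^2 \ \big| \ (E, \sigma) \in \Gamma, \ 0 \leqslant \Theta_3 \leqslant \pi - \sigma \bigr\}.
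$$
\end{Theorem}

\begin{proof}
(1) At the cut time $L^2 = \pi^2 + E\sigma^2 \leqslant \pi^2$, with equality for $h = 0$.

(2) Put $a = 1/I - 1 > 0$. Then $\zeta_j \equiv a$. So the cut points with $h \neq 0$ are given by $\chi = \pi - a\sigma$, $0 < \sigma \leqslant \pi/(1 + a)$. Along this segment $(\delta\sigma, \delta\chi)$ is proportional to $(-\sigma, \pi - \chi)$. By Lemma~\ref{lem-radial}, whose proof does not involve the $a_j$, $\rho$ is strictly monotone. It decreases from $\pi - \omega_*$ to $0$. By~(\ref{eq-domega}), $\delta L$ has the sign of $\cos\chi \, \delta\rho$. So $L$ increases with $\sigma$ while $\chi > \pi/2$ and decreases afterwards. If $a \leqslant 1$, the maximum is at $\sigma = \omega = \pi/(1+a)$. Otherwise it is at $\chi = \omega = \pi/2$, $\sigma = \pi/(2a)$. This gives the stated values.

(3) For $E \geqslant a_2$ we have $\theta_2 \leqslant \theta_3$. So all arcs appearing in the supremum are shortest. The value $\omega_*^2$, which corresponds to $h = 0$, is the limit along $\Gamma$ as $\sigma \to 0$. It remains to consider a triple $(E, \sigma, \chi)$ with $\sigma > 0$ that maximizes $L$ under the constraints
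$$
a_1 \leqslant E \leqslant a_3, \qquad \sigma \leqslant \chi \leqslant \pi, \qquad \theta_2, \theta_3 \leqslant \pi .
$$
We must show that $(E, \sigma) \in \Gamma$ and $\theta_3 = \pi$.

Call $j$ active if $\theta_j = \pi$. Some $j$ is active. Otherwise we could increase $E$ or, if $E = a_3$, increase $\chi = \theta_3 - a_3\sigma < \pi$. For $E \geqslant a_2$ only $j = 3$ is active. Suppose that $(E, \sigma) \notin \Gamma$.

Take a variation satisfying~(\ref{eq-cone}) and~(\ref{eq-contact}) along which $\rho$ is stationary. If $\sigma < \chi < \pi$, it is given by Lemma~\ref{lem-radial}. If $\sigma = \chi$, take $(\lambda, \mu) = (1, 0)$. If $\chi = \pi$, take $(\lambda, \mu) = (0, 1)$. In each case $\omega \, \delta\omega = \sigma \, \delta\chi$, so $\delta L = 0$ by~(\ref{eq-contact}).

First let $E \leqslant a_2$, or let $a_2 < E < a_3$ and $\sigma < K$. By Lemma~\ref{lem-signs}, the opposite variation raises $E$ and lowers all active phases. If $\sigma = \chi = \pi$, we use $(\lambda, \mu) = (1,0)$ here.

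Now let $a_2 < E < a_3$ and $\sigma > K$. By Lemma~\ref{lem-signs}, the variation itself lowers $E$ and $\theta_3$. If $\sigma = \chi = \pi$, we use $(\lambda, \mu) = (0,1)$ here.

Finally let $E = a_3$ and $\sigma > K_0$. Passing to the limit in Lemma~\ref{lem-angles}, we see that $\sigma < 2K_0$, so $B_3 < 0$ by Lemma~\ref{lem-B}(2). Also $\chi = \pi - a_3\sigma < \pi$, so $\lambda > 0$. Hence $\delta E = -2\pi\lambda/\sigma < 0$ and $\delta\theta_3 = -\frac12 B_3 \, \delta E < 0$.

In every case we have an admissible variation with $\delta L = 0$ that strictly lowers the active phases and moves $E$ into $(a_1, a_3)$. Adding a small positive number to $\delta E$ keeps it admissible and makes $\delta L > 0$. This contradicts maximality.
\end{proof}

\begin{Remark}
The diameter is continuous in $(I_1, I_2, I_3)$. So the case of exactly two equal eigenvalues is a limit of case~(3).
\end{Remark}

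\section{\label{sec-other}Other homogeneous spheres and projective spaces}

Let $G = \{\pm 1\}$, or let $G = \{\exp(t e_3)\}$ and $I_1 = I_2 = I_3$. The group $G$ acts on $S$ from the right by isometries. The quotients $S/G$ give all $\Sp(n+1)$-invariant metrics on $\R P^{4n+3}$ and on $\C P^{2n+1}$, respectively, up to isometry and scale. The geodesics of $S/G$ are the projections of the geodesics orthogonal to the orbits. In the second case this means $h_3 = 0$, and then $q_3 \equiv 0$ by~(\ref{eq-exp}).

Let $t_0(P)$ be the first positive time at which $q_0 = 0$. On the interval $t \leqslant \pi/\omega$ this is the moment when $\theta_0 = \pi$ if $h \neq 0$, and the moment $\pi/(2\omega)$ if $h = 0$.

\begin{Theorem}\label{th-projective}
The cut time in $S/G$ equals $\min(t_{max}, t_0)$.
\end{Theorem}

\begin{proof}
An arc that is not shortest in $S$ does not project to a shortest arc. So the cut time is at most $t_{max}$. Suppose that an arc ends at a point $z$ with $q_0 = 0$. By Proposition~\ref{prop-sym}, replacing $m$ by $-m$ (if $h \ne 0$) and adjusting $v$ gives an arc of the same length ending at $-z$. It is also orthogonal to the orbits. So the image of $z$ is a Maxwell point, and the cut time is at most $t_0$.

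Now let $t < \min(t_{max}(P), t_0(P))$ and $z = \Exp(tP)$. A shortest arc to the image of $z$ lifts to an arc from $o$ to a point of the orbit $zG$. By the first part of the proof, this point has $q_0 \geqslant 0$, and in the complex case it also has $q_3 = 0$. The only such point of the orbit is $z$. By Theorem~\ref{th-cut-time}, the lift is not shorter than the given arc.
\end{proof}

It remains to consider the unit sphere in $\mathbb{F} \oplus \mathbb{F}^n$ with the Hopf fibres rescaled by one factor $I = 1/(1+a)$. Here $\mathbb{F}$ is $\C$, $\HH$ or the octonions, and $n = 1$ in the last case.

\begin{Corollary}\label{cor-isotropic}
The diameter of this sphere is given by parts $(1)$ and $(2)$ of Theorem~$\ref{th-diam}$. If $a \leqslant 0$, the cut locus is the ball of round radius $|a|\pi$ about $-o$ in the fibre $\{y = 0\}$. If $a > 0$, it is the ball $\{ q \in \R, \ -1 \leqslant q \leqslant \cos\omega_* \}$. The cut locus of the quotient by $\pm 1$ is given by the same conditions on $(|\RePart q|, |\ImPart q|)$ as for $\mathbb{F} = \HH$.
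\end{Corollary}

\begin{proof}
For $\mathbb{F} = \HH$ this follows from Theorem~\ref{th-cut-locus}(1) and the proof of Theorem~\ref{th-diam}(2).

For each $\mathbb{F}$ there is a group of isometries fixing $o$ whose orbits are the level sets of $(\RePart q, |\ImPart q|)$. It is $\mathrm{U}(n)$ extended by conjugation, $\Sp(n)\Sp(1)$, or $\Spin(7)$. The map $z \mapsto q$ sends each fibre homothetically onto the sphere of radius $|q|$. So for an invariant function $f(q)$,
$$
|df|^2 = |\nabla f|^2 - \langle q, \nabla f \rangle^2 + a \bigl( |q|^2 |\nabla f|^2 - \langle q, \nabla f \rangle^2 \bigr),
$$
where $\nabla$ is the Euclidean gradient. This expression does not depend on $\mathbb{F}$. Hence the orbit spaces are isometric, and $-1$ acts on them in the same way.

The distance from the fixed point $o$ equals the distance in the orbit space. A point is a cut point exactly when no shortest arc to it extends to a longer shortest arc, and this property can also be read in the orbit space.
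\end{proof}

The cut loci of the symmetric metrics are classical. So Theorems~\ref{th-cut-locus} and~\ref{th-projective} and Corollary~\ref{cor-isotropic} cover Ziller's list in all dimensions from four on.

\section{\label{sec-sr}Connection with sub-Riemannian problems}

Let one, two or all three of the $I_j$ tend to infinity, so that the corresponding $a_j$ tend to $-1$. The directions $z e_j$ become forbidden, and the remaining distribution is bracket generating. The Riemannian distances increase to the sub-Riemannian distance, see~\cite{abb}. The convergence is uniform by Dini's theorem. Formula~(\ref{eq-exp}) and the definition of the phases remain valid in the limit.

\begin{Corollary}
In each of these sub-Riemannian problems, every arc with $h \neq 0$, $\omega < \pi$ and $\theta_2, \theta_3 < \pi$ is shortest. Every point of $S$ is reached by a shortest arc of the form~$(\ref{eq-exp})$ with $\omega \leqslant \pi$ and, if $h \neq 0$, with $\theta_2, \theta_3 \leqslant \pi$.
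\end{Corollary}

\begin{proof}
The strict inequalities persist for nearby Riemannian metrics. By Theorem~\ref{th-cut-time} the corresponding arcs are shortest, and their lengths and endpoints converge. For the second statement take Riemannian shortest arcs to the given point. Their covectors lie in the compact set $\omega \leqslant \pi$, so we can pass to a convergent subsequence.
\end{proof}

We do not claim that $t_{max}$ is the cut time of every sub-Riemannian geodesic. When exactly two of the $I_j$ are infinite there are abnormal geodesics, and the proof of Proposition~\ref{prop-upper} does not apply as it stands.

\begin{thebibliography}{99}

\bibitem{abb}
A.~Agrachev, D.~Barilari, U.~Boscain. \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}. Cambridge University Press, 2020.

\bibitem{baudoin-wang}
F.~Baudoin, J.~Wang. The subelliptic heat kernels of the quaternionic Hopf fibration. \emph{Potential Anal.} 41 (2014), 959--982.

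\bibitem{blp}
R.~G.~Bettiol, E.~A.~Lauret, P.~Piccione. The first eigenvalue of a homogeneous CROSS. \emph{J. Geom. Anal.} 32 (2022).

\bibitem{docarmo}
M.~P.~do~Carmo. \emph{Riemannian Geometry}. Birkh\"auser, 1992.

\bibitem{krantz-parks}
S.~G.~Krantz, H.~R.~Parks. \emph{The Implicit Function Theorem: History, Theory, and Applications}. Birkh\"auser, 2002.

\bibitem{podobryaev-diam}
A.~V.~Podobryaev. Diameter of the Berger sphere. \emph{Math. Notes} 103 (2018); arXiv:1710.02945.

\bibitem{podobryaev-lens}
A.~V.~Podobryaev. Cut loci and diameters of the Berger lens spaces. arXiv:2603.27769.

\bibitem{ps-so3}
A.~V.~Podobryaev, Yu.~L.~Sachkov. Cut locus of a left invariant Riemannian metric on $\mathrm{SO}_3$ in the axisymmetric case. \emph{J. Geom. Phys.} 110 (2016), 436--453.

\bibitem{ps-psl2}
A.~V.~Podobryaev, Yu.~L.~Sachkov. Symmetric Riemannian problem on the group of proper isometries of hyperbolic plane. \emph{J. Dyn. Control Syst.} 24 (2018), 391--423; arXiv:1701.00825.

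\bibitem{rakotoniaina}
C.~Rakotoniaina. Cut locus of the B-spheres. \emph{Ann. Global Anal. Geom.} 3 (1985), 313--327.

\bibitem{sachkov-survey}
Yu.~L.~Sachkov. Left-invariant optimal control problems on Lie groups that are integrable by elliptic functions. \emph{Russian Math. Surveys} 78 (2023), 65--163.

\bibitem{sakai}
T.~Sakai. Cut loci of Berger's spheres. \emph{Hokkaido Math. J.} 10 (1981), 143--155.

\bibitem{ziller}
W.~Ziller. Homogeneous Einstein metrics on spheres and projective spaces. \emph{Math. Ann.} 259 (1982), 351--358.

\end{thebibliography}

\end{document}
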